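\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Gradient blowup at a stationary vacuum boundary\\ via a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang, Liu and Masmoudi proved that the self-similar waiting time solutions of the 1D isentropic Euler equations are stable, with finite codimension, up to the time at which they form a $C^{1-\mu}$ cusp at the vacuum boundary. We give a short proof of their theorem for the full range $\gamma\in(1,3)$, $\mu\in[\frac12,1)$. It rests on a quantity that is conserved along one family of characteristics and determines the singular gradient up to a small relative error. Modulation analysis and weighted energy estimates are not needed, and the constraints on the data are obtained in closed form.
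\end{abstract}

\section{Introduction}

A polytropic gas with density $\rho$, velocity $u$ and adiabatic exponent $\gamma\in(1,3)$ obeys
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\big(\rho u^2+\tfrac{\gamma-1}{\gamma}\rho^\gamma\big)_x=0 .
\]
In terms of the sound speed $c=\sqrt{\gamma-1}\,\rho^{(\gamma-1)/2}$, classical solutions satisfy
\begin{equation}\label{euler}
u_t+uu_x+\tfrac{2}{\gamma-1}cc_x=0,\qquad c_t+uc_x+\tfrac{\gamma-1}{2}cu_x=0 .
\end{equation}
We take the gas to fill the half-line $x>0$ and to meet vacuum at a boundary that is at rest:
\begin{equation}\label{bc}
u(t,0)=c(t,0)=0,\qquad c(t,x)>0\quad\text{for }x>0 .
\end{equation}

When $c$ vanishes linearly at $x=0$, this problem is locally well posed \cite{LY}, but the linear behavior need not last \cite{JM}. Jang, Liu and Masmoudi \cite{JLM1} found self-similar solutions whose boundary waits for a finite time, develops a cusp, and then moves. In \cite{JLM2} they showed that the same cusp is formed by a finite-codimensional family of square integrable solutions. The purpose of this article is to give a simpler proof of that result. Let
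\[
\mu\in[\tfrac12,1),\qquad \beta=\frac1{1-\mu}\ge2 .
\]
In informal terms the result reads as follows.

\begin{theorem}\label{informal}
Let $\gamma\in(1,3)$, $\mu\in[\frac12,1)$ and $t_0<0$. There is a finite-codimensional set of $C^{\lfloor\beta\rfloor,\beta-\lfloor\beta\rfloor}$ data at time $t_0$ for which \eqref{euler}--\eqref{bc} has a classical solution on $[t_0,0)$. The functions $u$ and $c$ stay bounded in $L^2$, and the density stays positive for $x>0$. The gradient blows up at $(t,x)=(0,0)$ and nowhere else in $[t_0,0]\times[0,\infty)$. At $t=0$ the solution is $C^{1-\mu}$, and no better at $x=0$.
\end{theorem}

The precise statement is Theorem \ref{main}. It contains \cite[Theorems 1.1 and 2.7]{JLM2}.

\begin{remark}\label{cusp}
The cusp has the form
\[
u(0,x)\sim-\tfrac{2}{\gamma+1}(x/\kappa)^{1-\mu},\qquad c(0,x)\sim\tfrac{\gamma-1}{\gamma+1}(x/\kappa)^{1-\mu}\qquad\text{as }x\to0,
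\]
where $\kappa>0$ may be prescribed. For fixed $x>0$ the values at time $t$ differ from those at time $0$ by $O(|t|)$.
\end{remark}

\begin{notation*}
We write $H^k=H^k(0,\infty)$, $m=\lfloor\beta\rfloor$ and $n=\lfloor\beta+\frac12\rfloor+1$. We fix $\eta\in(0,1)$ with $\beta+\eta<\min\{n-\frac12,m+1\}$, so that $H^n$ embeds in the H\"older space $C^{\beta+\eta}$. The coefficient of $x^j$ in a power series $h$ is $[x^j]h$.
\end{notation*}

To our knowledge the only earlier proof is that of \cite{JLM2}, a stability analysis in self-similar variables. It splits the perturbation into a Taylor polynomial and a remainder. The stable manifold of the modulation equations for the Taylor coefficients is built by induction, and the remainder is controlled by a bootstrap in four norms, one of them singularly weighted.

We stay in the original variables. Let $f$ be the Riemann invariant that forms the cusp and let $g$ be the other one. Near the boundary we use $\xi=f$ as space coordinate, and we regard $J=1/f_x$ and $G=g$ as functions of $(t,\xi)$. If $g=0$, then $f$ solves the Burgers equation and $t+J$ does not depend on $t$. This identity survives the coupling. In Section \ref{s3} we exhibit an operator $R$ such that
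\[
E(\xi)=t+J+\sum_{k\ge1}\binom{\alpha}{k}R^k(JG^k),\qquad \alpha=\frac{3-\gamma}{2(\gamma-1)},
\]
does not depend on $t$. The maximum principle gives $|G|\le\xi^2$, which makes the sum smaller than $J$ by a factor $\xi$. Hence $J\approx|t|+E(\xi)$ all the way to $t=0$, and the constraints on the data just say that $E(\xi)$ behaves like $\xi^{\beta-1}$. The rest of the half-line is handled in Section \ref{s4} by a bootstrap on the single number $\int\|g_x\|_{L^\infty}dt$. Section \ref{s5} propagates Sobolev regularity, which plays no role in the blowup, and Section \ref{s6} collects the conclusions.

Several of the ideas are classical. Integrating the gradients along characteristics goes back to Lax \cite{Lax}. Away from vacuum, characteristic coordinates were used by Neal, Shkoller and Vicol \cite{NSV} in place of self-similar analysis to obtain cusps of finite codimension. Breaking at a vacuum point was studied for special shallow water data in \cite{MT,CFOPP}, in the first case by the hodograph method and an Abel transform. The quantity $E$ comes from the entropy $[(\xi-f)_+(\xi+g)]^\alpha$, an Euler--Poisson--Darboux kernel of the kind used by Lions, Perthame and Tadmor \cite{LPT}: one expands it in powers of $g$ and inverts an Abel transform in $\xi$. We verify the conservation of $E$ directly. The profile, the space $H^n$, and the extra condition for half-integer $\beta$ are taken from \cite{JLM1,JLM2}, but the proof of Theorem \ref{main} uses no result of those papers.

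\section{Reformulation in Riemann variables}\label{s2}

Set
\[
f=\frac{\gamma+1}{4}\Big(\frac{2c}{\gamma-1}-u\Big),\quad g=\frac{\gamma+1}{4}\Big(\frac{2c}{\gamma-1}+u\Big),\quad r=\frac{3-\gamma}{\gamma+1}\in(0,1),\quad \nu=1-r .
\]
Then $u=\frac{2}{\gamma+1}(g-f)$, $c=\frac\nu2(f+g)$, $r=\nu\alpha$ and $1/\nu=\alpha+1$. The system \eqref{euler} becomes
\begin{equation}\label{sys}
f_t+\lambda_1f_x=0,\qquad g_t+\lambda_2g_x=0,\qquad \lambda_1=rg-f,\qquad\lambda_2=g-rf .
\end{equation}
Since $\lambda_2-\lambda_1=\nu(f+g)$, we have
\begin{equation}\label{sign}
(\pa_t+\lambda_1\pa_x)(f+g)=-\nu g_x(f+g),
\end{equation}
so $f+g$ keeps its sign along 1-characteristics. We study \eqref{sys} without any sign assumption, starting from $t=-1$.

\subsection{Local theory}

The following standard result is the only existence theorem we use.

\begin{proposition}\label{local}
Let $k\ge2$. Data in $H^k$ vanishing at $x=0$ launch a unique maximal solution of \eqref{sys} in $C([-1,T);H^k)\cap C^1([-1,T);H^{k-1})$ vanishing at $x=0$. If $T<\infty$, then $\|(f_x,g_x)\|_{L^\infty}$ is unbounded as $t\to T$. If $t_1<T$, solutions with nearby data exist on $[-1,t_1]$ and depend continuously on the data in $C([-1,t_1];H^k)$.
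\end{proposition}

On the whole line this is the theory of symmetric hyperbolic systems, see \cite{Kato} and \cite[Chapter 2]{Majda}. For the half-line, extend the data to $\mathbb R$. On the 1-characteristic from the origin we have $f=0$, and $f+g=0$ by \eqref{sign}. So this curve is $x=0$, and both speeds vanish on it. The energy estimates on $(0,\infty)$ therefore have no boundary terms, and the restriction to $x>0$ does not depend on the extension. One extends afresh at each step of the continuation argument.

\subsection{Profile}

Fix $\kappa>0$ and define $\bar f(t,x)\ge0$ by
\begin{equation}\label{prof}
x=|t|\bar f+\kappa\bar f^{\beta},\qquad t\le0,\quad x\ge0 .
\end{equation}
Then $\bar f_t=\bar f\bar f_x$, so $(\bar f,0)$ solves \eqref{sys}. This is the waiting time solution of \cite{JLM1} before it starts to move. With $\bar J(t,\xi)=|t|+\beta\kappa\xi^{\beta-1}$ we have
\begin{equation}\label{prof1}
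\bar f_x=\frac1{\bar J(t,\bar f)},\qquad 0<\bar f_x\le\frac{\bar f}{x}\le\kappa^{-1/\beta}x^{-\mu}.
\end{equation}
Moreover $\bar f=\frac{x}{|t|}\Psi(x^{\beta-1}|t|^{-\beta})$, where $\Psi(v)$ is the smooth positive solution of $\Psi+\kappa v\Psi^\beta=1$, $v\ge0$. Hence, on compact subsets of $\{t<0,\ x\ge0\}$,
\begin{equation}\label{prof2}
\big|\pa_x^k(\bar f-x/|t|)\big|\le C_k\,x^{\beta-k},\qquad k\ge0 .
\end{equation}
Both \eqref{sys} and $\bar f$ are invariant under the scaling
\begin{equation}\label{scal}
(f,g)(t,x)\mapsto L^{\delta-1}(f,g)(t/L,x/L^\delta),\qquad \delta=1/\mu,\quad L>0,
\end{equation}
so starting from $t=-1$ is no restriction.

\subsection{Main result}

Let $\chi$ be any smooth, nonincreasing, compactly supported function on $[0,\infty)$ with $\chi=1$ on $[0,1]$. We consider the data
\begin{equation}\label{data}
f_0=\chi\bar f(-1,\cdot)+\tilde f,\qquad g_0=\tilde g,\qquad \tilde f,\tilde g\in H^n,\qquad \tilde f(0)=\tilde g(0)=0 .
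\end{equation}
Let $a_i,b_i$ be the coefficients of $x^i$ in the Taylor expansions of $\tilde f,\tilde g$ at $0$. When $a_1=b_1=0$, define for $2\le j\le m$
\begin{equation}\label{Pj}
P_j=\sum_{k=0}^{j-1}\binom{\alpha}{k}\Big(\prod_{i=j}^{j+k-1}\frac{i}{i+\alpha+1}\Big)\,[x^{j-1}]\,\frac{(\tilde g/x)^k}{(1+\tilde f/x)^{j+k}} .
\end{equation}

\begin{theorem}\label{main}
Let $\gamma\in(1,3)$, $\mu\in[\frac12,1)$ and $\kappa>0$. There are $\eps_0,x_*,\omega>0$, independent of $\chi$, with the following property. Suppose that $\|(\tilde f,\tilde g)\|_{H^n}\le\eps_0$ and
\begin{equation}\label{constr}
a_1=b_1=0,\qquad P_2=\dots=P_m=0 .
\end{equation}
Then the solution of \eqref{sys} with data \eqref{data} exists on $[-1,0)$ and satisfies the following, with $C$ independent of $t$.
\begin{enumerate}
\item[$(1)$] $|t|\,\|(f_x-\bar f_x,\,g_x)(t)\|_{L^\infty}\le C|t|^{\omega}$.
\item[$(2)$] $|f_x|+|g_x|\le C\min\{x,1\}^{-\mu}$ for $x>0$. For $0<x\le x_*$,
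\[
|f/\bar f-1|+|f_x/\bar f_x-1|\le Cx^{\eta/\beta},\qquad |g|\le f^2 .
\]
\item[$(3)$] $\|(f,g)(t)\|_{L^2}\le C$. If $c>0$ on $(0,\infty)$ initially, this remains true.
\item[$(4)$] Assume $\beta+\frac12\notin\mathbb N$ or $b_2=0$. Then $(f-\chi\bar f,\,g)\in C([-1,0);H^n)$, and on compact time intervals it depends continuously on such data $(\tilde f,\tilde g)\in H^n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{codim}
By \eqref{Pj}, $P_j$ equals $-ja_j+\frac{j\alpha}{j+\alpha+1}b_j$ plus a polynomial without constant term in the $a_i,b_i$ with $i<j$. So the equations $P_j=0$ express $a_2,\dots,a_m$ as polynomials in $b_2,\dots,b_m$. For instance $a_2=\frac{3-\gamma}{5\gamma-3}b_2$. Thus \eqref{constr} defines a manifold of codimension $\lfloor\beta\rfloor+1$ among the perturbations in \eqref{data}. With the condition $b_2=0$ the codimension is $\lfloor\beta\rfloor+2$.
\end{remark}

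\begin{remark}
These are the same constraints as in \cite{JLM2}; Appendix \ref{app} translates between the two formulations. For half-integer $\beta$ the extra condition $b_2=0$ is needed only in $(4)$.
\end{remark}

\section{A conservation law near $x=0$}\label{s3}

In this section and the next, constants depend only on $\gamma,\mu,\kappa$ unless they are written $C_\chi$. We assume $a_1=b_1=0$. Let $T\le0$ be the smaller of $0$ and the maximal time given by Proposition \ref{local} with $k=2$. The solution is $C^1$ on $[-1,T)\times[0,\infty)$.

Put $\xi_0=(2+2\beta\kappa)^{-1}<\frac12$. On $[0,1]$ we have $2\xi_0\le\bar f_x(-1,\cdot)\le1$ and $|g_0|\le C\eps_0x^2$. So for small $\eps_0$,
\begin{equation}\label{init}
\xi_0\le f_0'\le2,\qquad |g_0|\le f_0^2\qquad\text{on }[0,1].
\end{equation}
For $0\le\xi\le\xi_0$, let $X(t,\xi)$ be the 1-characteristic issuing from the point of $[0,1]$ where $f_0=\xi$. Then $f(t,X)=\xi$ and $X(t,0)=0$. Define
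\[
J=X_\xi=\frac1{f_x(t,X)}>0,\qquad G=g(t,X).
\]
From $X_t=rG-\xi$ and \eqref{sign} we obtain
\begin{equation}\label{JG}
J_t=rG_\xi-1,\qquad JG_t+\nu(\xi+G)G_\xi=0 .
\end{equation}

\begin{lemma}\label{maxp}
$|G(t,\xi)|\le\xi^2$ for $-1\le t<T$ and $0\le\xi\le\xi_0$.
\end{lemma}

\begin{proof}
This holds at $t=-1$ by \eqref{init}. Hence $\xi+G>0$ for $\xi>0$, initially and then for all $t$ by \eqref{sign}. Along a 2-characteristic $G$ is constant and $\dot\xi=\nu(\xi+G)/J\ge0$. The 2-characteristic through $(t,\xi)$ therefore started from some $\xi'\in[0,\xi]$, and $|G(t,\xi)|=|G(-1,\xi')|\le\xi^2$.
\end{proof}

For bounded continuous $h$ on $(0,\xi_0]$, set
\[
Rh(\xi)=\frac1\xi\Big(h(\xi)-\int_0^1h(\sigma^\nu\xi)\,d\sigma\Big).
\]
This operator has three elementary properties. For $h\in C^1[0,\xi_0]$ and $i\ge1$,
\begin{equation}\label{R1}
R(h+\nu\xi h')=\nu h',\qquad R\,\xi^i=\frac{i}{i+\alpha+1}\,\xi^{i-1}.
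\end{equation}
The first identity holds because $(h+\nu\xi h')(\sigma^\nu\xi)=\pa_\sigma[\sigma h(\sigma^\nu\xi)]$. Finally, for real $j\ge k$ and any $\xi_1\le\xi_0$,
\begin{equation}\label{R2}
|h|\le M\xi^j\ \text{ on }(0,\xi_1]\quad\Longrightarrow\quad|R^kh|\le2^kM\xi^{j-k}\ \text{ on }(0,\xi_1].
\end{equation}

The next lemma is the core of the paper.

\begin{lemma}\label{cons}
For $0<\xi\le\xi_0$, the quantity
\[
E(\xi)=t+\sum_{k=0}^\infty\binom{\alpha}{k}R^k(JG^k)(t,\xi)
\]
is independent of $t\in[-1,T)$. Moreover
\begin{equation}\label{key}
\big|J(t,\xi)-|t|-E(\xi)\big|\le C\xi\sup_{[0,\xi]}J(t,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{maxp} and \eqref{R2},
\begin{equation}\label{terms}
|R^k(JG^k)(t,\xi)|\le(2\xi)^k\sup_{[0,\xi]}J(t,\cdot).
\end{equation}
The numbers $\binom\alpha k$ are bounded and $2\xi_0<1$. So the series converges and \eqref{key} holds.

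By \eqref{JG} and $r=\nu\alpha$, for every $k\ge0$,
\begin{align*}
\pa_t(JG^k)&=(rG_\xi-1)G^k-k\nu(\xi+G)G^{k-1}G_\xi\\
&=-(1+\nu\xi\pa_\xi)G^k+\nu\,\frac{\alpha-k}{k+1}\,\pa_\xi G^{k+1}.
\end{align*}
Apply $\binom\alpha kR^k$ and use the first identity in \eqref{R1}. With $D_k=\nu\binom{\alpha}{k+1}R^k\pa_\xi G^{k+1}$, this gives
\[
\pa_t(t+J)=D_0,\qquad \binom\alpha k\pa_tR^k(JG^k)=D_k-D_{k-1}\quad(k\ge1).
\]
The sum telescopes: the time derivative of the $K$-th partial sum of $E$ is $D_K$. By \eqref{R2}, $|D_K|\le C(K+1)(2\xi)^K\sup|G_\xi|$, which tends to $0$ locally uniformly in $t$.
\end{proof}

It remains to compute $E$ from the data.

\begin{lemma}\label{expand}
For $0<\xi\le\xi_0$,
\[
E(\xi)=\sum_{j=2}^mP_j\,\xi^{j-1}+\beta\kappa\xi^{\beta-1}+O(\xi^{\beta-1+\eta}).
\]
\end{lemma}

\begin{proof}
We work at $t=-1$. Let $Y$ be the inverse of $x\mapsto x+\tilde f(x)$. For small $\eps_0$, the functions $Y$ and $\tilde g\circ Y$ are bounded in $C^{\beta+\eta}$ on bounded intervals. Let $\hat Y$ and $\hat G$ be their Taylor polynomials of degree $m$.

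Put $e(x)=x-\bar f(-1,x)=\kappa\bar f(-1,x)^\beta$. Since $\beta\ge2$, we have $e=O(x^\beta)$ and $e'=\beta\kappa x^{\beta-1}+O(x^\beta)$. The relation $f_0(X)=\xi$ and its derivative read
\[
X=Y(\xi+e(X)),\qquad J=Y'(\xi+e(X))\,\big(1+e'(X)J\big).
\]
Here $X=\xi+O(\xi^2)$, both $J$ and $Y'$ are $1+O(\xi)$, and $Y'$ is Lipschitz. Also $G=\tilde g(X)$ with $\tilde g'=O(x)$. It follows that
\begin{align*}
J&=Y'(\xi)+\beta\kappa\xi^{\beta-1}+O(\xi^\beta)=\hat Y'+\beta\kappa\xi^{\beta-1}+O(\xi^{\beta-1+\eta}),\\
G&=\tilde g(Y(\xi))+O(\xi^{\beta+1})=\hat G+O(\xi^{\beta+\eta}).
\end{align*}
For $1\le k<m$ this gives $JG^k=\hat Y'\hat G^k+O(\xi^{\beta+\eta+2k-2})$. By \eqref{R2}, $R^k$ maps this error to $O(\xi^{\beta-1+\eta})$. By \eqref{terms}, the terms of $E$ with $k\ge m$ add up to $O(\xi^m)$, and $m>\beta-1+\eta$. Thus
\[
E=-1+\sum_{k=0}^{m-1}\binom\alpha kR^k(\hat Y'\hat G^k)+\beta\kappa\xi^{\beta-1}+O(\xi^{\beta-1+\eta}).
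\]
The polynomial part has no constant term, and its terms of degree at least $m$ belong to the error. For $2\le j\le m$, the substitution $\xi=x+\tilde f(x)$ in a formal residue (Lagrange inversion) gives
\[
[\xi^{j+k-1}]\,\hat Y'\hat G^k=\operatorname*{Res}_{x=0}\frac{\tilde g^k}{(x+\tilde f)^{j+k}}=[x^{j-1}]\frac{(\tilde g/x)^k}{(1+\tilde f/x)^{j+k}} .
\]
Only Taylor coefficients of order at most $j$ enter here, and the result is $0$ for $k\ge j$. By the second identity in \eqref{R1}, the coefficient of $\xi^{j-1}$ in the polynomial part is therefore $P_j$.
\end{proof}

\section{Nonlinear analysis}\label{s4}

From now on \eqref{constr} holds. Put
\[
\theta=\frac{1+r}{2}<1,\qquad\Lambda=\frac\theta r>1 .
\]

\begin{proposition}\label{apriori}
There is $\xi_*\in(0,\min\{\xi_0,r\})$ such that, for small $\eps_0$, we have $T=0$ and
\begin{align}
|J/\bar J-1|\le C\xi^\eta,\quad J\ge\bar J/\Lambda&\qquad\text{for }0\le\xi\le\xi_*,\label{near}\\
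|f_x|\le C_\chi&\qquad\text{for }x\ge X(t,\xi_*),\label{far}\\
f_x\le\Lambda/|t|,\quad|g_x|\le C|t|^{-\theta}&\qquad\text{for }x\ge0.\label{glob}
\end{align}
\end{proposition}

\begin{proof}
\underline{The region near the boundary.} By \eqref{key}, Lemma \ref{expand} and \eqref{constr},
\[
|J-\bar J|\le C\xi^{\beta-1+\eta}+C\xi\sup_{[0,\xi]}J .
\]
Fix $t<T$ and let $M=\sup_{[0,\xi_*]}J/\bar J$, which is finite. Since $\bar J$ increases with $\xi$,
\[
|J/\bar J-1|\le C\xi^\eta+C\xi M\qquad\text{on }[0,\xi_*].
\]
For small $\xi_*$ this gives $M\le2+M/2$, so $M\le4$. The first bound in \eqref{near} follows, and so does the second after decreasing $\xi_*$. In particular $0<f_x\le\Lambda/|t|$ for $x\le X(t,\xi_*)$. The number $\xi_*$ is now fixed, and it does not change when $\eps_0$ is decreased.

\smallskip
\underline{The outer region.} Choose $B>0$ with $\bar f_x(-1,\xi_*/2)\le e^{-3B}$. By \eqref{init}, the outer region is swept out by 1-characteristics issuing from points $q\ge\xi_*/2$. Since $\chi$ is nonincreasing and $\bar f_x$ decreases in $x$, for such $q$ and small $\eps_0$ we have
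\[
-C_\chi\le f_0'(q)\le\bar f_x(-1,\xi_*/2)+C\eps_0\le e^{-2B}.
\]
We make the bootstrap assumption
\begin{equation}\label{boot}
\int_{-1}^t\|g_x(t')\|_{L^\infty}\,dt'\le B .
\end{equation}
The flow $\phi(t,q)$ of $\lambda_1$ satisfies $\pa_t\phi_q=rg_x\phi_q-f_0'(q)$ and $f_x\phi_q=f_0'(q)$. Let $Q=\exp(-r\int_{-1}^tg_x\,dt')\in[e^{-B},e^B]$, with the integral taken along the characteristic. Then
\[
f_x=\frac{Qf_0'(q)}{1-f_0'(q)\int_{-1}^tQ\,dt'} .
\]
If $f_0'(q)\le0$, this lies in $[-e^BC_\chi,0]$. Otherwise it is positive and at most
\[
\frac{e^{-B}}{1-e^{-B}(1+t)}\le\frac1{B+|t|}.
\]
This proves \eqref{far} and the first bound in \eqref{glob}, as long as \eqref{boot} holds.

\smallskip
\underline{Closing the bootstrap.} Along the 2-characteristic issuing from $q$,
\begin{equation}\label{gx}
g_x=g_0'(q)\exp\int_{-1}^t(rf_x-g_x)\,dt' .
\end{equation}
Since $rf_x\le\theta/|t'|$, we get $|g_x|\le C\eps_0e^B|t|^{-\theta}$. Because $\theta<1$, the integral in \eqref{boot} is then at most $B/2$ for small $\eps_0$. By continuity \eqref{boot} holds on all of $[-1,T)$, and so do \eqref{far} and \eqref{glob}. If $T<0$ the gradient would stay bounded on $[-1,T)$, contrary to Proposition \ref{local}. Hence $T=0$.
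\end{proof}

\section{Propagation of $H^n$ regularity}\label{s5}

The profile need not belong to $H^n$ near $x=0$, so part (4) of Theorem \ref{main} does not follow at once from Proposition \ref{local}. However, the singular derivatives of the profile only multiply factors that vanish at $x=0$. Let $\ell=3$ if $\beta+\frac12\in\mathbb N$, and $\ell=2$ otherwise. In both cases
\begin{equation}\label{ell}
\ell\le n-1,\qquad\beta+\ell-n-1>-\tfrac12 .
\end{equation}
Under the hypothesis of (4), the derivatives of $(\tilde f,\tilde g)$ of order less than $\ell$ vanish at $0$, because $b_2=P_2=0$ forces $a_2=0$.

\begin{proof}[Proof of Theorem \ref{main}\,$(4)$]
Fix $t_1<0$. Constants may now depend on $t_1$ and $\chi$. For $0\le h\le1$ set
\[
\Phi^h(t,x)=\chi(x)\big[\bar f(t,\,x+|t|h+\kappa h^\beta)-h\big].
\]
The bracket is the profile seen from its characteristic $\bar f=h$. It solves the Burgers equation, vanishes at $x=0$, and is smooth if $h>0$. So $S=\Phi^h\Phi^h_x-\Phi^h_t$ vanishes for $x\le1$ and is bounded in $H^n$. By \eqref{prof2}, $|\pa_x^k\Phi^h|\le C(1+x^{\beta-k})$ for $k\le n+1$. These bounds are uniform in $h$, and $\Phi^h\to\Phi^0=\chi\bar f$ in $C([-1,t_1];H^2)$ as $h\to0$.

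Let $(f^h,g^h)$ be the solution with data $(\Phi^h(-1,\cdot)+\tilde f,\tilde g)$. By Proposition \ref{local}, for small $h>0$ it belongs to $C([-1,t_1];H^n)$, and it tends to $(f,g)$ in $C([-1,t_1];H^2)$. In particular it is bounded in $C^1$. The perturbation $U=(f^h-\Phi^h,g^h)$ solves
\[
(\pa_t+\lambda_1\pa_x)U_1=(U_1-rU_2)\Phi^h_x+S,\qquad(\pa_t+\lambda_2\pa_x)U_2=0,
\]
where $\lambda_i=\lambda_i(f^h,g^h)$. Near $x=0$ we have $S=0$, and $\lambda_i(t,0)=0$. So the derivatives $\pa_x^jU(t,0)$ with $j<\ell$ solve a homogeneous linear ODE, and they remain zero.

The function $V=\pa_x^nU$ satisfies $(\pa_t+\lambda_i\pa_x)V_i=N_i$, where $N$ is a linear combination of
\[
\pa_x^nS,\qquad\pa_x^jU\,\pa_x^{n+1-j}U\quad(1\le j\le n),\qquad\pa_x^{n+1-j}\Phi^h\,\pa_x^jU\quad(0\le j\le n).
\]
By the Gagliardo--Nirenberg inequality, terms of the second kind are bounded in $L^2$ by $C\|U_x\|_{L^\infty}\|U\|_{H^n}$. In terms of the third kind, the coefficient is bounded if $n+1-j\le\beta$. Otherwise $j<n+1-\beta\le\frac52$, so $j\le\ell$, and Taylor's formula gives
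\[
|\pa_x^{n+1-j}\Phi^h\,\pa_x^jU|\le Cx^{\beta-n-1+j}\,x^{\ell-j}\,\|U\|_{C^\ell}\qquad\text{on }\operatorname{supp}\chi .
\]
By \eqref{ell}, this is bounded in $L^2$ by $C\|U\|_{H^n}$. Altogether $\|N\|_{L^2}\le C(1+\|V\|_{L^2})$.

Let $\mathcal T_i(t,t')$ denote transport by the $C^1$ flow of $\lambda_i$. These operators are uniformly bounded and strongly continuous on $L^2$, and
\begin{equation}\label{duh}
V_i(t)=\mathcal T_i(t,-1)V_i(-1)+\int_{-1}^t\mathcal T_i(t,t')N_i(t')\,dt' .
\end{equation}
Gronwall's inequality bounds $U$ in $H^n$, uniformly in $h$. Letting $h\to0$ gives $(f-\chi\bar f,g)\in L^\infty([-1,t_1];H^n)$, with the same vanishing at $x=0$. Then \eqref{duh} also holds for $h=0$, and it shows that $V\in C([-1,t_1];L^2)$.

Finally, take a sequence of admissible data converging in $H^n$. The perturbations $U$ converge in $H^2$ and are bounded in $H^n$, so they converge in $H^{n-1}\cap C^{n-1}$, uniformly in $t$. Hence the operators $\mathcal T_i$ converge strongly, the coefficients of $V$ in $N$ converge uniformly, and the other terms of $N$ converge in $L^2$. By \eqref{duh} and Gronwall's inequality, $V$ converges in $C([-1,t_1];L^2)$.
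\end{proof}

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is part of Proposition \ref{apriori}, and (4) was proved above. Constants may depend on $\chi$.

\smallskip
\underline{Proof of (2).} Let $\bar X=|t|\xi+\kappa\xi^\beta$, so that $\bar f(t,\bar X)=\xi$. Integrating \eqref{near} in $\xi$ gives
\[
X=\bar X\,(1+O(\xi^\eta)),\qquad X\ge\bar X/\Lambda\ge\kappa\xi^\beta/\Lambda\qquad(0\le\xi\le\xi_*).
\]
Thus $\xi\le CX^{1/\beta}$, and the region $x\le X(t,\xi_*)$ always contains $[0,x_*]$, where $x_*=\kappa\xi_*^\beta/\Lambda<1$. Since $0<x\bar f_x/\bar f\le1$, we get $|\log(\bar f(t,X)/\xi)|\le|\log(X/\bar X)|\le C\xi^\eta$. Together with \eqref{prof1} and \eqref{near}, this yields
\begin{equation}\label{ratio}
|f/\bar f-1|+|f_x/\bar f_x-1|\le C\xi^\eta\qquad\text{at }x=X(t,\xi),\quad 0<\xi\le\xi_* .
\end{equation}
With Lemma \ref{maxp}, this proves the bounds for $x\le x_*$. By \eqref{prof1} and \eqref{far} it also gives $|f_x|\le C\min\{x,1\}^{-\mu}$.

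To estimate $g_x$, note that $\lambda_2\le f(f-r)<0$ for $0<x\le x_*$, because $\xi_*<r$. So the 2-characteristic traced backward from $(t,x)$ never enters $[0,\min\{x,x_*\})$. Put $d=\min\{x,x_*\}^\mu$. Along this curve $f_x\le\min\{\Lambda/|t'|,\,C/d\}$, and hence
\[
\int_{-1}^tf_x\,dt'\le C+\Lambda\log(1/d).
\]
By \eqref{gx} and \eqref{boot}, $|g_x|\le Cd^{-\theta}\le C/d$.

\smallskip
\underline{Proof of (1).} For $x\le X(t,\xi_*)$, we use \eqref{ratio}, $\bar J\ge|t|$ and $\eta<\beta-1$ to get
\[
|t|\,|f_x-\bar f_x|\le C|t|\,\xi^\eta/\bar J\le C|t|\,\bar J^{\frac{\eta}{\beta-1}-1}\le C|t|^{\frac\eta{\beta-1}} .
\]
Elsewhere $f_x$ and $\bar f_x$ are both bounded. Also $|t||g_x|\le C|t|^{1-\theta}$. So we may take $\omega=\min\{\frac\eta{\beta-1},1-\theta\}$.

\smallskip
\underline{Proof of (3).} By Proposition \ref{apriori}, $f_x\ge-C$ everywhere. Hence $\pa_x\lambda_i\le C+|g_x|\le C|t|^{-\theta}$, and
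\[
\frac{d}{dt}\int_0^\infty(f^2+g^2)\,dx=\int_0^\infty(f^2\pa_x\lambda_1+g^2\pa_x\lambda_2)\,dx\le C|t|^{-\theta}\int_0^\infty(f^2+g^2)\,dx .
\]
Since $\theta<1$, the $L^2$ norm stays bounded. Positivity of $c$ follows from \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{informal} and Remark \ref{cusp}]
By \eqref{scal} we may take $t_0=-1$. Consider those data of Theorem \ref{main} for which $c>0$ on $(0,\infty)$. An example is $\tilde f=0$ with $\tilde g$ a small positive multiple of $x^ne^{-x}$. The data are $C^{m,\beta-m}$ by \eqref{prof2}, and their codimension is given in Remark \ref{codim}. The $L^2$ bound and \eqref{bc} follow from (3) and Proposition \ref{local}.

By (2), $f_x(t,0)=1/|t|$ and $g_x(t,0)=0$, so $u_x$ and $c_x$ blow up at $(0,0)$. By (1) and (2) they are bounded outside every neighborhood of that point. The first bound in (2) shows that $f$ and $g$ are bounded in $C^{1-\mu}$, uniformly in $t$. By \eqref{sys} they are also uniformly Lipschitz in $t$ away from $x=0$. So they converge uniformly as $t\to0$ to $C^{1-\mu}$ functions, and (2) gives
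\[
f(0,x)=(x/\kappa)^{1-\mu}\big(1+O(x^{\eta/\beta})\big),\qquad g(0,x)=O(x^{2(1-\mu)}).
\]
This is the cusp described in Remark \ref{cusp}.
\end{proof}

\appendix
\section{Comparison with the self-similar formulation}\label{app}

We check that Theorem \ref{main} contains \cite[Theorem 2.7]{JLM2}. That paper uses the variables $y=x/|t|^\delta$ and $e^{-\mu\tau}=\mu|t|$, and the unknowns
\[
(\hat z,\hat w)(\tau,y)=\tfrac{4\mu}{\gamma+1}|t|^{1-\delta}(-f,g)(t,x).
\]
Up to constant factors, $(\hat z,\hat w)(\tau,\cdot)$ is the solution at time $t$, rescaled by \eqref{scal} to time $-1$. Its steady state is \eqref{prof}, with $\kappa$ a function of the free parameter $K$ there. We rescale so that its initial time $\tau_0$ corresponds to $t=-1$.

\smallskip
\underline{Data.} The data of \cite{JLM2} have the form \eqref{data} with $a_1=b_1=0$ and $\chi=1$ on $[0,e^{\tau_0}]$. The perturbation has $H^n$ norm $O(e^{-\mathtt a_0\tau_0}+\sigma_0)$, where $\mathtt a_0>0$, $\tau_0$ is large and $\sigma_0$ is small. This is below $\eps_0$, since $\eps_0$ does not depend on $\chi$. The extra condition $w_2=0$ for half-integer $\beta$ is $b_2=0$.

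\smallskip
\underline{Constraints.} The Taylor coefficients $(z_j,w_j)(\tau)$, $2\le j\le m$, of the rescaled perturbation solve the ODEs obtained by expanding \eqref{sys} at $x=0$. The constraint set $I^m$ of \cite{JLM2} is a graph over $(w_2,\dots,w_m)$, chosen so that solutions starting on it tend to $0$ as $\tau\to\infty$. We claim that $I^m=\{P_2=\dots=P_m=0\}$.

Take a solution of these ODEs starting on $I^m$. The higher Taylor coefficients obey linear ODEs, so it extends to a formal power series solution $f=x/|t|+O(x^2)$, $g=O(x^2)$ of \eqref{sys} on $[-1,0)$. The computation in Lemma \ref{cons} is valid for formal series, since its $k$-th term is $O(\xi^k)$. So each coefficient of $E$ is constant in time.

Let $P_j(\tau)$ be \eqref{Pj} evaluated on the rescaled perturbation at time $\tau$. The rescaling divides $J$ and $E$ by $|t|$, and it divides $\xi$ and $G$ by $|t|^{1/(\beta-1)}$. By the computation in Lemma \ref{expand}, the coefficient of $\xi^{j-1}$ in $E$ is $|t|^{(\beta-j)/(\beta-1)}P_j(\tau)$, plus the constant $\beta\kappa$ if $j=\beta$. Therefore
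\[
P_j(\tau_0)=|t|^{\frac{\beta-j}{\beta-1}}P_j(\tau),\qquad 2\le j\le m .
\]
The right side tends to $0$ as $\tau\to\infty$, so $P_j(\tau_0)=0$. Thus $I^m\subset\{P_2=\dots=P_m=0\}$. Both sets are graphs over $(w_2,\dots,w_m)$, so they are equal.

\smallskip
\underline{Conclusions.} In \cite{JLM2} the cutoff in the profile $\mathring z$ is transported by the characteristics of $\bar f$. In the variables $(t,x)$ it equals $\chi(\bar f+\kappa\bar f^\beta)$. The resulting profile differs from $\chi\bar f$ by a function that is smooth on $[-1,0]\times[0,\infty)$ and supported in a compact subset of $\{x>0\}$. Hence (4) gives a well-posed $H^n$ solution $(\hat z-\mathring z,\hat w)$ on every finite $\tau$-interval. Since $\pa_y(\hat z,\hat w)=\frac{4\mu}{\gamma+1}|t|\,\pa_x(-f,g)$, part (1) gives
\[
\|\pa_y(\hat z-\mathring z,\hat w)(\tau)\|_{L^\infty}\le Ce^{-\mu\omega\tau}\to0 .
\]
Together with the codimension count in Remark \ref{codim}, these are the conclusions of \cite[Theorem 2.7]{JLM2}.

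\end{document}
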